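\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{sp}}

\begin{document}

\title{Nonexpansive maps of Grassmann spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geh\'er and \v Semrl determined the surjective isometries of the Grassmann spaces of a Hilbert space. We show that their conclusion holds if distances are merely assumed not to increase. Every nonexpansive map with dense range on the projections of a fixed finite rank, or on the projections of infinite rank and infinite corank, is induced by a unitary or an antiunitary operator, up to orthocomplementation. In infinite dimensions this was known only for rank one. We also settle the question for every pair of Grassmann spaces in separably acting von Neumann factors. There is exactly one exception to rigidity: an infinite Grassmann space can be mapped nonexpansively onto any finite one. The proofs combine homotopy theory with the length metric on projections.
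\end{abstract}

\bigskip
\noindent AMS classification: Primary: 47B49, Secondary: 46L10, 54E40.

\bigskip
\noindent Keywords: Nonexpansive map, Grassmann space, projection, gap metric, Wigner's theorem, factor.

\section{Introduction and statement of the main results}

Let $H$ be an infinite-dimensional separable Hilbert space over $\mathbb F=\mathbb R$ or $\mathbb C$. We write $P_n(H)$ for the set of projections of rank $n$, and $P_\infty(H)$ for the set of projections of infinite rank and infinite corank. These sets carry the gap metric $\|P-Q\|$. A map $\phi$ between two sets of projections is \emph{nonexpansive} if
$$
\|\phi(P)-\phi(Q)\|\le \|P-Q\|
$$
for all $P,Q$ in its domain.

The isometries are by now well understood. Wigner's theorem describes those of $P_1(H)$. Botelho, Jamison, and Moln\'ar \cite{BJM} and Geh\'er and \v Semrl \cite{GS1} found the surjective isometries of $P_n(H)$, and Geh\'er and \v Semrl \cite{GS2} found those of $P_\infty(H)$. Mori \cite{Mo} extended these results to von Neumann algebras. Very recently Plevnik and Rani \cite{PR} removed surjectivity for finite rank in the complex case, and Ren, Qian, and Wu \cite{RQW} treated the Calkin algebra.

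Much less is known when the equality of distances is weakened to an inequality. A nonexpansive surjection of a compact metric space is an isometry \cite{FH}, but this already fails for some ellipsoids in Hilbert space \cite{CKOW}. Mori and \v Semrl \cite{MS} proved that it holds for $P_1(H)$ over $\mathbb C$. To our knowledge, no other rank has been settled. Our first theorem covers all of them.

\begin{theorem}\label{hilbert}
Let $H$ be an infinite-dimensional separable complex (real) Hilbert space, let $n\in\{1,2,\ldots\}\cup\{\infty\}$, and let $\phi\colon P_n(H)\to P_n(H)$ be a nonexpansive map with dense range. Then there is a unitary or an antiunitary operator (an orthogonal operator) $U$ on $H$ such that either
$$
\phi(P)=UPU^\ast,\qquad P\in P_n(H),
$$
or $n=\infty$ and
$$
\phi(P)=U(I-P)U^\ast,\qquad P\in P_\infty(H).
$$
\end{theorem}

In quantum mechanical terms, $1-\|P-Q\|^2$ is the infimum of the probabilities with which a state supported by one of the two projections passes the test given by the other. Thus a surjective transformation that never lowers this probability is already a symmetry.

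The earlier methods do not reach this statement. The proofs in \cite{GS1,GS2} recognize orthogonality from the set of midpoints of two projections, or from the uniqueness of geodesics. A nonexpansive map need not preserve either property. The proof in \cite{MS} starts from the fact that rank one projections at distance one are orthogonal, which is false in higher rank. There is also a real obstruction: we shall see that $P_\infty(H)$ can be mapped nonexpansively onto $P_1(H)$.

The full picture is best stated for factors. In this paper a \emph{factor} is either a von Neumann factor acting on a separable complex Hilbert space, or the algebra of all bounded operators on a separable real Hilbert space. Factors occurring together are over the same field. A \emph{Grassmann space} in a factor $M$ is a connected component of its set of projections, other than $\{0\}$ and $\{I\}$. Equivalently, it is the unitary orbit of a projection $P\neq 0,I$. We call it \emph{finite} if $P$ or $I-P$ is a finite projection, and \emph{infinite} otherwise.

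\begin{theorem}\label{factors}
Let $\G$ and $\G'$ be Grassmann spaces in factors $M$ and $N$.
\begin{itemize}
\item[(i)] If both are finite or both are infinite, then every nonexpansive map $\phi\colon\G\to\G'$ with dense range is a surjective isometry. In the complex case there is a Jordan $\ast$-isomorphism $J\colon M\to N$ such that either $\phi(P)=J(P)$ for all $P\in\G$, or $\phi(P)=I-J(P)$ for all $P\in\G$.
\item[(ii)] If $\G$ is finite and $\G'$ is infinite, then no nonexpansive map $\G\to\G'$ has dense range.
\item[(iii)] If $\G$ is infinite and $\G'$ is finite, then there is a nonexpansive surjection $\G\to\G'$ which is not injective.
\end{itemize}
\end{theorem}

The new assertion in (i) is that $\phi$ is an isometry. Its algebraic form then follows from \cite{Mo}, or from \cite{GS1,GS2} in Theorem \ref{hilbert}. Applying (i) to the inverse, we see that a surjection of a Grassmann space onto itself which never decreases distances is an isometry as well.

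In the finite case a very small part of the range suffices. Take a copy of the algebra of $2\times2$ matrices over $\mathbb F$ inside $N$, not necessarily unital, whose minimal projections are finite in $N$ (of rank one in the real case). Let $P_0$ be a projection orthogonal to it. The set of all $P_0+E$, where $E$ runs through these minimal projections, is a \emph{Bloch sphere}; over $\mathbb R$ it is a circle. For example, the projections lying between two fixed projections $P_0\le P_1$ of ranks $n-1$ and $n+1$ form a Bloch sphere in $P_n(H)$.

\begin{theorem}\label{bloch}
Let $\phi\colon\G\to\G'$ be a nonexpansive map between finite Grassmann spaces. If the closure of its range contains one Bloch sphere, then $\phi$ is an isometry.
\end{theorem}

By \cite[Theorem 1.1]{PR}, it follows that such a self-map of $P_n(H)$, with $H$ complex and $n$ finite, has the form $P\mapsto VPV^\ast$ for a linear or conjugate-linear isometry $V$. Part (iii) above shows that Theorem \ref{bloch} has no analogue for infinite Grassmann spaces. Our proof for those passes through the Calkin algebra, and gives one more result.

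\begin{corollary}\label{calkin}
Every nonexpansive map with dense range from the set of nontrivial projections of the Calkin algebra to itself is a surjective isometry.
\end{corollary}

These isometries are described in \cite{RQW}.

Let us outline the arguments. If a nonexpansive map brings a suitable pair at distance one closer together, then it makes certain Bloch spheres null-homotopic. In the finite case this is impossible, because every sphere in the range can be lifted up to homotopy. An infinite Grassmann space has no homotopy, so there we first use the length metric to show that orthocomplements are preserved modulo the compact ideal. This forces the map to preserve essential distances. Kuiper's theorem then turns it into a weak homotopy equivalence between Fredholm Grassmannians, where the Bloch spheres are again nontrivial.

Several ingredients have predecessors. The length metric, and the fact that it attains the value $\pi$ on $P_\infty(H)$, are due to Brown \cite{Br}. The rigidity of geodesics between orthogonal projections, and the use of short chains of projections, come from \cite{GS2}. Forcing antipodal points into the image of a homotopically nontrivial map is a known device for bounding Lipschitz constants, see \cite{DGS}. Lemma \ref{connected} is related to the stable rank results of \cite{NOP}.

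\section{Preliminary results}

Put $k=1$ in the real and $k=2$ in the complex case. All topological notions refer to the norm. We write
$$
P^\perp=I-P,\qquad S_P=2P-I,\qquad x\circ y=\tfrac12(xy+yx),
$$
and $\sim$ denotes Murray--von Neumann equivalence. A symmetry is a self-adjoint unitary. In an infinite factor $M$, let $\K$ be the closed ideal generated by the finite projections. It is the ideal of compact operators in type I, and it is zero in type III. The image of $x$ in $M/\K$ is denoted by $\dot x$, and $\|x\|_e=\|\dot x\|$.

We start with the two projections theorem, see \cite{BS} and \cite[Section 2]{Mo}.

\begin{theorem}[Halmos]\label{halmos}
Let $P,R$ be projections in a factor, or in any von Neumann algebra, and put
$$
h_{11}=P\wedge R,\quad h_{10}=P\wedge R^\perp,\quad h_{01}=P^\perp\wedge R,\quad h_{00}=P^\perp\wedge R^\perp .
$$
The corner orthogonal to these four projections can be identified with the $2\times2$ matrices over a smaller corner $L$, so that the parts of $P$ and $R$ in it are
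$$
\begin{bmatrix}I&0\\0&0\end{bmatrix}\quad\text{and}\quad
\begin{bmatrix}\cos^2\Theta&\cos\Theta\sin\Theta\\ \cos\Theta\sin\Theta&\sin^2\Theta\end{bmatrix}.
$$
Here $\Theta\in L$, $0\le\Theta\le\pi/2$, and neither $0$ nor $\pi/2$ is an eigenvalue of $\Theta$.
\end{theorem}

For projections in a unital $C^\ast$-algebra, faithfully represented on a Hilbert space, set
$$
\theta(P,R)=\arcsin\|P-R\|,\qquad B(P)=\{R\colon \|P-R\|<1\}.
$$
Then $\theta$ is a metric, because $2\theta(P,R)$ is the supremum of the angles between $S_Px$ and $S_Rx$ over unit vectors $x$. It has the same nonexpansive maps as the gap metric. We recall three standard facts, see \cite{Br,PoR}.

\begin{itemize}
\item[(G1)] $R\in B(P)$ if and only if $R$ maps $\Image P$ bijectively onto $\Image R$.

\item[(G2)] Let $X$ be skew-adjoint, $XS_P=-S_PX$, and $\|X\|\le\pi/2$. The path $\gamma(t)=\exp(tX)P\exp(-tX)$, $0\le t\le1$, is called a \emph{geodesic}. Since $S_{\gamma(t)}=\exp(2tX)S_P$, it satisfies $\theta(\gamma(s),\gamma(t))=|s-t|\,\|X\|$. The map $X\mapsto\gamma(1)$ is a homeomorphism from the set of such $X$ with $\|X\|<\pi/2$ onto $B(P)$, with inverse $R\mapsto\frac12\log(S_RS_P)$. Hence $B(P)$ is contractible, and two continuous maps whose values are everywhere at distance less than one are homotopic.

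\item[(G3)] In the setting of Theorem \ref{halmos}, call the pair $(P,R)$ \emph{balanced} if $h_{10}=v^\ast v$ and $h_{01}=vv^\ast$ for some $v$ in the algebra. Then
\begin{equation}\label{generator}
X=\frac\pi2(v-v^\ast)+\begin{bmatrix}0&-\Theta\\ \Theta&0\end{bmatrix}
\end{equation}
defines a geodesic from $P$ to $R$. Since $P-h_{10}\sim R-h_{01}$, any two equivalent finite projections form a balanced pair. So do any two elements of a finite Grassmann space.
\end{itemize}

\begin{lemma}\label{distone}
Let $\phi\colon\G\to\G'$ be a nonexpansive map between Grassmann spaces. Suppose that $\|\phi(P)-\phi(R)\|=1$ for every balanced pair with $h_{10}\ne0$. Then $\|\phi(P)-\phi(R)\|=\|P-R\|$ for every balanced pair.
\end{lemma}

\begin{proof}
By (G3) and continuity we may assume that $0<\|P-R\|<1$, and then that $\Theta$ has finite spectrum. Multiplying $\Theta$ by $\pi/(2\|\Theta\|)$ gives a projection $R'$ such that $(P,R')$ is balanced, $P\wedge R'^\perp\neq0$, and $R$ lies on a geodesic from $P$ to $R'$. Therefore
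$$
\frac\pi2\le\theta(\phi(P),\phi(R))+\theta(\phi(R),\phi(R'))\le\theta(P,R)+\theta(R,R')=\frac\pi2 ,
$$
and equality holds term by term.
\end{proof}

Next we parametrize the Bloch spheres through $P$. Let $u\neq0$ be a partial isometry with $u^\ast u\le P$ and $uu^\ast\le P^\perp$, such that $u^\ast u$ is finite (of rank one in the real case). For $\lambda\in\mathbb F$ with $|\lambda|=1$, and $0\le t\le1$, put
$$
X_\lambda=\frac\pi2(\lambda u-\bar\lambda u^\ast),\qquad
\beta_{P,u}(t,\lambda)=\exp(tX_\lambda)P\exp(-tX_\lambda).
$$
This does not depend on $\lambda$ when $t=0$ or $t=1$. Thus $\beta_{P,u}$ is a map defined on the $k$-dimensional sphere $\Sph^k$, and its image is a Bloch sphere. We also call the map itself a Bloch sphere.

We need the following known results on the unitary group $U(M)$. Part (a) is due to Kuiper \cite{Ku}, Breuer \cite{Bre}, and Br\"uning and Willgerodt \cite{BW}. Part (b) is classical for matrices, and in type II$_1$ it is due to Araki, Smith, and Smith \cite{ASS} and Schr\"oder \cite{Sch}.

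\begin{theorem}\label{unitary}
(a) If $M$ is an infinite factor, then $U(M)$ is contractible.

(b) If $M$ is a finite complex factor with trace $\tau$, then $\pi_2(U(M))=0$. Moreover, $\pi_1(U(M))$ is isomorphic to the subgroup of $\mathbb R$ generated by the traces of projections, and the loop $\lambda\mapsto\lambda h+h^\perp$ corresponds to $\tau(h)$.
\end{theorem}

\begin{lemma}\label{homotopy}
Let $\G$ be a Grassmann space in $M$, and let $P\in\G$.
\begin{itemize}
\item[(a)] If $\G$ is infinite, then all its homotopy groups vanish.
\item[(b)] If $\G$ is finite, then no Bloch sphere is null-homotopic in $\G$. If $v\neq0$ is a partial isometry with $v^\ast v\le P$ and $vv^\ast\le P^\perp$, then the Bloch spheres $\beta_{P,vh}$ with $h\le v^\ast v$ generate $\pi_k(\G)$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $U\mapsto UPU^\ast$ is a fibre bundle $U(M)\to\G$ with fibre $U(PMP)\times U(P^\perp MP^\perp)$. Its exact sequence gives (a).

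In (b) we may pass to complements and assume that $P$ is finite. The real case is the classical fact that the fundamental group of a real Grassmannian is nontrivial and is generated by any projective line.

In the complex case $\pi_2(U(M))=0$. So the boundary map identifies $\pi_2(\G)$ with the kernel of
$$
\pi_1(U(PMP))\oplus\pi_1(U(P^\perp MP^\perp))\longrightarrow\pi_1(U(M)).
$$
This map is injective on the second summand, which is zero when $M$ is infinite. Hence the first component of the boundary map embeds $\pi_2(\G)$ in $\pi_1(U(PMP))$. The disc $\exp(tX_\lambda)$ lifts $\beta_{P,u}$, and
$$
\exp(-X_1)\exp(X_\lambda)P=\lambda u^\ast u+(P-u^\ast u).
$$
Thus, with a suitable orientation, $\beta_{P,u}$ corresponds to $\tau(u^\ast u)\ne0$. Finally, the traces of the subprojections of $v^\ast v$ generate all of $\pi_1(U(PMP))$.
\end{proof}

The next lemma links homotopy to distances.

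\begin{lemma}\label{spindle}
Let $(P,R)$ be a balanced pair in $\G$, let $v$ be as in (G3), and let $\beta=\beta_{P,u}$ be a Bloch sphere with $u=vh$, $h\le v^\ast v$. Then there is a homotopy $\sigma_s\colon\Sph^k\to\G$ such that $\sigma_0=\beta$ and
$$
\sigma_1(\Sph^k)\subset B(P)\cup\{R\}.
$$
If the factor is infinite, then $\|P-\sigma_s(z)\|_e\le\|P-R\|_e$ for all $s$ and $z$.
\end{lemma}

\begin{proof}
Take $X$ from (\ref{generator}) and put $Y=X-X_1$. Then $Y$ vanishes on the image of $u^\ast u+uu^\ast$. Define
$$
\sigma_s(t,\lambda)=\exp\big(t(X_\lambda+sY)\big)\,P\,\exp\big(-t(X_\lambda+sY)\big).
$$
This is independent of $\lambda$ for $t=0$ and $t=1$. We have $\sigma_0=\beta$ and $\sigma_1(1,\lambda)=R$, while $\theta(P,\sigma_1(t,\lambda))=t\pi/2$ by (G2). The last assertion follows from (G2) in $M/\K$, where $X_\lambda+sY$ becomes $s\dot X$.
\end{proof}

\begin{proposition}\label{degree}
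Let $\G$ be finite and let $\phi\colon\G\to\G'$ be nonexpansive. If $\phi$ induces a nonzero homomorphism on $\pi_k$, then $\phi$ is an isometry.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{distone} and (G3) give a balanced pair with $h_{10}\neq0$ and $\|\phi(P)-\phi(R)\|<1$. Then $\phi$ maps $B(P)\cup\{R\}$ into the contractible set $B(\phi(P))$. By Lemma \ref{spindle}, $\phi\circ\beta_{P,vh}$ is null-homotopic for every Bloch sphere $\beta_{P,vh}$. These spheres generate $\pi_k(\G)$, a contradiction.
\end{proof}

To apply this we must lift spheres from the range. The preimages of nearby points may be far apart, so we have to fill large triangles without coming close to distance one from all three vertices.

\begin{lemma}\label{connected}
If $P_1\sim P_2$ are projections in a finite complex von Neumann algebra $A$, then $B(P_1)\cap B(P_2)$ is path-connected.
\end{lemma}

\begin{proof}
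The set $B(P_1)$ is parametrized homeomorphically by the range projections of $P_1+Y$, where $Y\in P_1^\perp AP_1$. Let $X$ define a geodesic from $P_1$ to $P_2$. Then $V=P_1\exp(-X)$ satisfies $V^\ast V=P_2$ and $VV^\ast=P_1$. Put $C=VP_1$ and $D=VP_1^\perp$, so that
$$
C\ge0,\qquad C^2+DD^\ast=P_1 .
$$
By (G1), the projection with parameter $Y$ belongs to $B(P_2)$ exactly when $C+DY$ is invertible in $P_1AP_1$.

Let $Y_0,Y_1$ be two such parameters, let $Y_t$ be the segment joining them, and put $r=\max_t\|Y_t\|$. Choose $\eta\in(0,1)$ with $\eta r<\sqrt{1-\eta^2}$. Let $e$ be the spectral projection of $DD^\ast$ for $[\eta^2,1]$, and put $e'=P_1-e$. Then $\|e'D\|\le\eta$ and $e'Ce'\ge\sqrt{1-\eta^2}\,e'$. Hence $e'(C+DY_t)e'$ is invertible in $e'Ae'$ for every $t$.

Let $s_t\in eAe$ be the Schur complement of this corner in $C+DY_t$. The elements $s_0,s_1$ are invertible, and the invertible group of a complex von Neumann algebra is path-connected. Join them by a path $g_t$ of invertible elements of $eAe$, and set
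$$
\widetilde Y_t=Y_t+D^\ast(eDD^\ast e)^{-1}(g_t-s_t).
$$
This path joins $Y_0$ to $Y_1$. The element $C+D\widetilde Y_t=C+DY_t+(g_t-s_t)$ has the same $e'$-corner as before, and its Schur complement is $g_t$. It is therefore invertible.
\end{proof}

\begin{lemma}\label{filling}
There is a constant $\delta\in(0,\pi/4]$ with the following property. Every triangle formed by three geodesics in a finite complex Grassmann space bounds a continuous disc, each point of which is at $\theta$-distance at most $\pi/2-\delta$ from one of the vertices.
\end{lemma}

\begin{proof}
First consider a geodesic triangle with vertices $P_1,P_2,P_3$ in a finite von Neumann algebra. By (G3), each $B(P_i)$ is open and dense in the set of projections equivalent to $P_1$. So there is $Z\in B(P_1)\cap B(P_2)\cap B(P_3)$. By Lemma \ref{connected}, the midpoint of the side $P_iP_j$ can be joined to $Z$ inside $B(P_i)\cap B(P_j)$. These three paths divide the triangle into three loops, each lying in one of the contractible sets $B(P_i)$. Hence the triangle bounds a disc in their union. By compactness, $\min_i\theta(\cdot,P_i)$ is bounded on this disc by a number less than $\pi/2$.

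Suppose now that for every $n\ge 2$ some triangle, in a factor $M_n$, is a counterexample for $\delta=1/n$. Passing to complements, we may assume that its vertices are finite. Their supremum $e_n$ is finite, and the triangle lies in $e_nM_ne_n$. Indeed, the generator $X$ of a geodesic from $P$ to $R$ vanishes on $\Image(P^\perp\wedge R^\perp)$, because $\exp(2X)=S_RS_P$ and $\|2X\|\le\pi$.

Together these triangles form one geodesic triangle in the finite von Neumann algebra $\prod_n e_nM_ne_n$. Fill it as in the first paragraph. The coordinates of the disc fill all the original triangles with a common bound less than $\pi/2$. This is a contradiction for large $n$.
\end{proof}

\begin{proposition}\label{lifting}
Let $\G$ be finite, let $\phi\colon\G\to\G'$ be nonexpansive, and let $g\colon\Sph^k\to\G'$ be a continuous map with values in the closure of $\phi(\G)$. Then $g$ is homotopic to $\phi\circ\widetilde g$ for some continuous $\widetilde g\colon\Sph^k\to\G$.
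\end{proposition}

\begin{proof}
Triangulate $\Sph^k$ so that $g$ maps every simplex to a set of $\theta$-diameter less than $\delta/2$. For each vertex $z$ choose $\widetilde g(z)$ with $\theta(\phi(\widetilde g(z)),g(z))<\delta/2$. Extend $\widetilde g$ over the edges by geodesics and, if $k=2$, over the faces by Lemma \ref{filling}.

Each point $x$ of a $k$-simplex then satisfies $\theta(\widetilde g(x),\widetilde g(z))\le\pi/2-\delta$ for some vertex $z$ of that simplex. For $k=1$ this holds because $\delta\le\pi/4$. Consequently $\theta(\phi(\widetilde g(x)),g(x))<\pi/2$, and (G2) applies.
\end{proof}

For the rest of this section $\G$ and $\G'$ are the infinite Grassmann spaces of infinite factors $M$ and $N$. We use the following standard facts. All infinite projections in $M$ are equivalent, and each of them is a sum of two infinite projections. A projection lies in $\K$ exactly when it is finite. If $x\ge0$ and $0\le t<\|x\|_e$, then the spectral projection of $x$ for $(t,\infty)$ is infinite. Projections lift from $M/\K$ to $M$. Hence the image $\dot\G$ of $\G$ consists of all projections in $M/\K$ other than $0$ and $I$.

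On any Grassmann space, and on $\dot\G$, let $\rho(P,R)$ be the infimum of the $\theta$-lengths of paths from $P$ to $R$. Nonexpansive maps do not increase $\rho$. We have $\rho\ge\theta$, with equality for pairs joined by a geodesic. For $B(H)$, the next lemma can be read off from Brown's work \cite{Br}.

\begin{lemma}\label{length}
(a) If $q_1\le q$ are distinct elements of $\G$, or of $\dot\G$, then $\rho(q_1,q)\ge\pi$.

(b) If $P,R\in\G$, $0<\varepsilon<\pi/2$, and $\rho(P,R)>\pi-\varepsilon$, then $\rho(P^\perp,R)<\pi/2+\varepsilon$.
\end{lemma}

\begin{proof}
(a) A path of length less than $\pi$ from $q_1$ to $q$ contains a point $r\in B(q_1)\cap B(q)$. By (G1), $r$ is injective on $\Image q$ and maps the proper subspace $\Image q_1$ onto $\Image r$. This is impossible.

(b) Put
$$
\alpha(P,R)=\min\{\arcsin\|P^\perp R\|_e,\ \arcsin\|PR^\perp\|_e\}.
$$
We claim that
\begin{equation}\label{upper}
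\rho(P,R)\le\pi-\alpha(P,R)\quad\text{whenever }\alpha(P,R)>0 .
\end{equation}
If $h_{10}$ and $h_{01}$ are both infinite, then the pair is balanced and $\rho(P,R)\le\pi/2$. If one of them is finite, then Theorem \ref{halmos} gives $\|\Theta\|_e\ge\alpha(P,R)$. For $0<t<\alpha(P,R)$, the spectral projection of $\Theta$ for $(t,\pi/2]$ is therefore infinite. Replace $\Theta$ by $\pi/2$ on this projection. We obtain $R'\in\G$ with $\rho(R,R')\le\pi/2-t$, such that $P\wedge R'^\perp$ and $P^\perp\wedge R'$ are both infinite. Hence $\rho(P,R)\le\pi-t$, which proves (\ref{upper}).

Since $R$ is infinite, we have $\|PR\|_e^2+\|P^\perp R\|_e^2\ge1$, that is,
$$
\arcsin\|PR\|_e+\arcsin\|P^\perp R\|_e\ge\pi/2 .
$$
The projections $R^\perp$, $P$, and $P^\perp$ give three analogous inequalities. Together the four say that $\alpha(P,R)+\alpha(P^\perp,R)\ge\pi/2$. The hypothesis and (\ref{upper}) imply $\alpha(P,R)<\varepsilon$. Thus $\alpha(P^\perp,R)>\pi/2-\varepsilon$, and we apply (\ref{upper}) to $(P^\perp,R)$.
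\end{proof}

\begin{lemma}\label{odd}
If $\psi\colon\G\to\dot\G'$ is nonexpansive and has dense range, then $\psi(P^\perp)=\psi(P)^\perp$ for every $P\in\G$.
\end{lemma}

\begin{proof}
Put $q=\psi(P)$ and $q'=\psi(P^\perp)$. Let $q_1\in\dot\G'$ satisfy $q_1\le q$ and $q_1\neq q$. For small $\varepsilon>0$ choose $R$ with $\rho(\psi(R),q_1)<\varepsilon$. Lemma \ref{length}(a) gives $\rho(P,R)\ge\rho(q,\psi(R))>\pi-\varepsilon$. By part (b), $\rho(q',\psi(R))\le\rho(P^\perp,R)<\pi/2+\varepsilon$. Letting $\varepsilon\to0$, we get
\begin{equation}\label{half}
\rho(q',q_1)\le\pi/2 .
\end{equation}

Suppose that $q'q\ne0$, and lift $q,q'$ to projections $Q,Q'$. For some $t>0$, the spectral projection $E\le Q$ of $QQ'Q$ for $(t,1]$ is infinite. Then $\dot Eq'\dot E\ge t\dot E$, so $q'$ is bounded below on $\Image\dot E$. Write $E=E_1+E_2$ with both summands infinite, and take $q_1=\dot E_1$. The element
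$$
q_2=q'q_1(q_1q'q_1)^{-1}q_1q',
$$
with the inverse taken in the corner of $q_1$, is the projection onto $q'(\Image q_1)$. By (G1), $q_2\in B(q_1)$. Also $q_2\le q'$, and $q_2\neq q'$ because $q'$ is injective on the larger space $\Image\dot E$. Now (\ref{half}) yields
$$
\pi\le\rho(q_2,q')\le\rho(q_2,q_1)+\rho(q_1,q')<\pi,
$$
a contradiction. Hence $q'q=0$. The same argument for the map $P\mapsto\psi(P)^\perp$ gives $q'^\perp q^\perp=0$.
\end{proof}

Our next goal is to derive additivity from this identity. A \emph{block} of a pair $(P,R)$ is a nonzero projection $e$ which either lies under one of the $h_{ij}$, or equals $\operatorname{diag}(\ell,\ell)$ with $\ell$ under an eigenprojection of $\Theta$. A block commutes with $P$ and $R$, and
$$
e\,(S_P\circ S_R)=\kappa_e e\quad\text{for some }\kappa_e\in[-1,1].
$$
Every infinite block is a sum of two infinite blocks of the same kind. Call the pair \emph{simple} if $\Theta$ has finite spectrum. Then $I$ is a finite sum of blocks, each with infinite complement. By the spectral theorem, simple pairs are dense in $\G\times\G$.

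\begin{lemma}\label{chain}
Let $F$ be a continuous map from $\G$ to a normed space such that $F(P)=F(R)$ whenever $P\le R$. Then $F$ is constant.
\end{lemma}

\begin{proof}
It suffices to show that $F(P)=F(R)$ for a simple pair. Choose a block $e_0$ with $e_0P$ infinite, and split it into three infinite blocks $e_1,e_2,e_3$. Put $a=e_1P$ and $b=(I-e_1-e_2)R$. Then $a$ is infinite. So is $b$, because either $e_3R$ is infinite, or $e_0R=0$ and $b=R$. The projections $a$, $b$, and $e_2$ are mutually orthogonal. Hence all terms of the chain
$$
P\ge a\le a+b\ge b\le R
$$
belong to $\G$.
\end{proof}

Let $\D$ denote the set of projections in $M$ whose complements are infinite.

\begin{lemma}\label{additive}
Let $\psi$ be a nonexpansive map from $\G$ into the projections of a unital $C^\ast$-algebra $A$, with $\psi(P^\perp)=\psi(P)^\perp$ for all $P$. Put $m(P)=2\psi(P)-I$.
\begin{itemize}
\item[(a)] If $P,R\in\G$ and $S_P\circ S_R=\kappa I$, then $m(P)\circ m(R)=\kappa I$.
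\item[(b)] There are a symmetry $w\in A$ and a map $\nu$ from $\D$ to the self-adjoint part of $A$ such that
\begin{equation}\label{mw}
m(P)=\nu(P)-\nu(P^\perp),\qquad w=\nu(P)+\nu(P^\perp),\qquad P\in\G .
\end{equation}
For orthogonal $a,b\in\D$ we have $\nu(a)\circ\nu(b)=0$. If also $a+b\in\D$, then $\nu(a+b)=\nu(a)+\nu(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
For symmetries $x,y$ we have $(x-y)^2=2I-2x\circ y$, and so
\begin{equation}\label{minspec}
\|x-y\|^2=2-2\min\spec(x\circ y).
\end{equation}
In (a), nonexpansiveness therefore gives $m(P)\circ m(R)\ge\kappa I$ and $m(P)\circ m(R^\perp)\ge-\kappa I$. Since $m(R^\perp)=-m(R)$, equality follows.

For (b), write $f(S_P)=m(P)$. If $S=S_P$ and $T=S_R$ anticommute, then
\begin{equation}\label{circle}
f(\cos s\,S+\sin s\,T)=\cos s\,f(S)+\sin s\,f(T),\qquad s\in\mathbb R .
\end{equation}
Indeed, the difference of the two sides is self-adjoint, and its square is zero by (a).

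Let $p_j,p_j'$, $j=1,2,3$, be six mutually orthogonal infinite projections with sum $I$. Choose $v_j$ with $v_j^\ast v_j=p_j$ and $v_jv_j^\ast=p_j'$. For $t\in\mathbb R^3$ put
$$
S(t)=\sum_{j=1}^3\big(\cos t_j\,(p_j-p_j')+\sin t_j\,(v_j+v_j^\ast)\big),\qquad g(t)=f(S(t)).
$$
For $\epsilon\in\{-1,1\}^3$, the symmetries $S(t)$ and $S(t+\frac\pi2\epsilon)$ anticommute, and (\ref{circle}) gives
$$
g(t+s\epsilon)=\cos s\,g(t)+\sin s\,g\big(t+\tfrac\pi2\epsilon\big).
$$
Thus the Fourier coefficient of $g$ at $n\in\mathbb Z^3$ vanishes unless $|n\cdot\epsilon|=1$ for all $\epsilon$. This condition forces $|n_1|+|n_2|+|n_3|=1$. Hence $g$ is a sum of three functions of one variable. Taking $t_1,t_2\in\{0,\pi\}$ and $t_3=0$, we obtain
\begin{equation}\label{four}
m(p_1+p_2+p_3)=m(p_1+p_2'+p_3)+m(p_1'+p_2+p_3)-m(p_1'+p_2'+p_3).
\end{equation}

Now let $a,b,c$ be mutually orthogonal projections such that $c$ and $d=I-a-b-c$ are infinite. Write $c=c_1+c_2+c_3$ and $d=d_1+d_2+d_3$ with infinite summands. Apply (\ref{four}) with
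$$
p_1\in\{c_1,a+c_1\},\quad p_2\in\{c_2,b+c_2\},\quad p_3=c_3,\quad p_1'=d_1,\quad p_2'=d_2,
$$
and with $p_3'\ge d_3$ the complement of their sum. The right-hand side of (\ref{four}) is a function of $p_1$ plus a function of $p_2$. Therefore
\begin{equation}\label{modular}
m(a+b+c)-m(b+c)=m(a+c)-m(c).
\end{equation}

For $a\in\D$ define
$$
\nu(a)=\tfrac12\big(m(a+c)-m(c)\big),
$$
where $c$ belongs to the infinite Grassmann space of the factor $a^\perp Ma^\perp$. By (\ref{modular}) and Lemma \ref{chain}, applied in that factor, this does not depend on $c$. If $a\perp b$ and $a+b\in\D$, then
$$
2\nu(a+b)=\big(m(a+b+c)-m(b+c)\big)+\big(m(b+c)-m(c)\big)=2\nu(a)+2\nu(b).
$$
The map $\nu$ is continuous on $\G$, because nearby projections are conjugate by unitaries close to $I$. If $P\le R$ in $\G$, then
$$
2\nu(R)-2\nu(P)=2\nu(R-P)=m(R)-m(P).
$$
By Lemma \ref{chain}, $w=2\nu(P)-m(P)$ is constant on $\G$. Since $m(P^\perp)=-m(P)$, this gives (\ref{mw}).

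If $a\perp b$ and $a+b\in\D$, then for a suitable $c$ the four elements
$$
m(c),\quad m(c)+2\nu(a),\quad m(c)+2\nu(b),\quad m(c)+2\nu(a)+2\nu(b)
$$
are values of $m$. All have square $I$, and comparing the squares gives $\nu(a)\circ\nu(b)=0$. If $a,b\in\D$ are orthogonal and $a+b\notin\D$, then $b$ is infinite. We split it into two infinite projections and use the previous case. Finally, (\ref{mw}) now shows that $w^2=m(P)^2=I$.
\end{proof}

\begin{proposition}\label{essential}
If $\psi\colon\G\to\dot\G'$ is nonexpansive and has dense range, then
$$
\|\psi(P)-\psi(R)\|=\|P-R\|_e,\qquad P,R\in\G .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{odd} we have $m$, $\nu$, and $w$ as in Lemma \ref{additive}. For orthogonal $a,b\in\D$ write $\widehat\nu(a-b)=\nu(a)-\nu(b)$.

Let $(P,R)$ be a simple pair, and write $I$ as a finite sum of blocks $e\in\D$. Put $x_e=\widehat\nu(eS_P)\circ\widehat\nu(eS_R)$. Terms belonging to different blocks anticommute, so
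\begin{equation}\label{sum}
m(P)\circ m(R)=\sum_e x_e .
\end{equation}

Fix a block $e$ and put $\kappa=\kappa_e$. Write $e^\perp=p+p'$ with $p,p'$ infinite. With respect to $p\sim p'$, consider the following symmetries of $e^\perp Me^\perp$:
$$
S'=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
T'=\begin{bmatrix}\kappa&\sqrt{1-\kappa^2}\\ \sqrt{1-\kappa^2}&-\kappa\end{bmatrix}.
$$
The symmetries $eS_P+S'$ and $eS_R+T'$ come from elements of $\G$, and their Jordan product is $\kappa I$. Lemma \ref{additive} gives
\begin{equation}\label{xy}
x_e+y_e=\kappa_e I,\qquad\text{where } y_e=\widehat\nu(S')\circ\widehat\nu(T').
\end{equation}
Both factors of $x_e$ anticommute with $\nu(p)$ and $\nu(p')$, so $x_e$ commutes with these two elements. Likewise $y_e$, and hence $x_e$, commutes with $\nu(e)$. Thus $x_e$ commutes with $w=\nu(e)+\nu(p)+\nu(p')$.

By (\ref{sum}) and density, $w$ commutes with $\dot S_Q\circ\dot S_{Q'}$ for all $Q,Q'\in\G'$. Every $S_E$ with $E\in\G'$ is a product of two commuting symmetries of this form: split $E$ and $E^\perp$ into infinite halves and choose signs. Hence $w$ commutes with every $\dot S_E$. If $w\neq\pm I$, then $w=\dot S_Q$ for some $Q\in\G'$. Choosing $S_E$ to anticommute with $S_Q$, we get a contradiction. So $w=\pm I$. Replacing $\psi$ by $I-\psi$ if necessary, we assume that $w=I$.

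Now $\nu=\psi$ on $\G$. A self-adjoint element that anticommutes with a projection has zero product with it. It follows that $\nu(a)=\psi(a+c)-\psi(c)$ is a projection orthogonal to $\psi(c)$, for every $a\in\D$ and $c$ as in the definition of $\nu$. It also follows that $\nu$ preserves orthogonality. If $a$ is infinite, then $\nu(a)=\psi(a)\ne0$.

If $a$ is finite, then $\nu(a)=0$. For otherwise $\nu(a)\in\dot\G'$, and there is $Q\in\G$ with $\|\psi(Q)-\nu(a)\|<1$. The projection $Q\wedge a^\perp$ is infinite. So $\nu(Q\wedge a^\perp)$ is a nonzero subprojection of $\psi(Q)$ which is orthogonal to $\nu(a)$. This contradicts the choice of $Q$.

Multiplying (\ref{xy}) by $\nu(e)$, we find that $x_e=\kappa_e\nu(e)$. Hence
$$
m(P)\circ m(R)=\sum_e\kappa_e\nu(e),\qquad \dot S_P\circ\dot S_R=\sum_e\kappa_e\dot e,
$$
and $\sum_e\nu(e)=w=I$. Both elements have spectrum $\{\kappa_e\colon e\text{ infinite}\}$. By (\ref{minspec}) the proposition holds for simple pairs, and by continuity it holds for all pairs.
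\end{proof}

It remains to recover the distances that are invisible in the quotient. For $P\in\G$ put
$$
\R(P)=\{R\in\G\colon\dot R=\dot P\},\qquad \F(P)=\{R\in\G\colon\|P-R\|_e<1\}.
$$
These are the restricted and the Fredholm Grassmannian of $P$. Their properties below are familiar from index theory, and we include the proofs.

\begin{lemma}\label{fredholm}
\begin{itemize}
\item[(a)] The quotient map $\G\to\dot\G$ is a fibre bundle, and the inclusion $\R(P)\subset\F(P)$ is a homotopy equivalence.
\item[(b)] If $R$ is joined to $P$ by a path in $\F(P)$, then $(P,R)$ is balanced, and $h_{10},h_{01}$ are finite.
\item[(c)] No Bloch sphere $\beta_{P,u}$ is null-homotopic in $\F(P)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The Bartle--Graves theorem \cite{BG} gives a continuous section, vanishing at zero, of the quotient map between the skew-adjoint parts of $M$ and $M/\K$. For $r\in B(\dot P)$, let $X(r)$ be the resulting lift of $\frac12\log(S_r\dot S_P)$. Then
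$$
(r,E)\mapsto\exp(X(r))\,E\,\exp(-X(r))
$$
is a fibre-preserving homeomorphism of $B(\dot P)\times\R(P)$ onto $\F(P)$. Since $B(\dot P)$ is contractible, (a) follows.

For (b) and (c) we compress to a finite corner. Let $g$ be a continuous map from a compact space to $\R(P)$, and let $e_0$ be a finite projection. The elements $g(z)-P$ form a compact subset of $\K$. So there is a finite projection $e_1\ge e_0$ with $\|(g(z)-P)e_1^\perp\|<1/8$ for all $z$. Let $e$ be the sum of the range projections of $Pe_1$ and $P^\perp e_1$. Then $e$ is finite, $e\ge e_1$, and $e$ commutes with $P$.

The self-adjoint element $P+e(g(z)-P)e$ commutes with $e$ and is within $1/4$ of $g(z)$. Its spectral projection for $(1/2,\infty)$ thus has the form $e^\perp P+g'(z)$, where $g'$ is a continuous map into the projections of $eMe$. Moreover, $g'(z)=eg(z)$ whenever $g(z)-P\in e_0Me_0$.

(b) Since $\|P-R\|_e<1$, the projections $h_{10}$ and $h_{01}$ are finite. Shrinking $\Theta$ to zero joins $R$, inside $\F(P)$, to $R_0=P-h_{10}+h_{01}$. By (a), there is a path from $P$ to $R_0$ in $\R(P)$. Compress it, with $e_0=h_{10}+h_{01}$. We obtain $eP\sim eR_0$ in the finite factor $eMe$, and therefore $h_{10}\sim h_{01}$.

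(c) Otherwise (a) shows that $\beta_{P,u}$ bounds a disc in $\R(P)$. Compress it, with $e_0=u^\ast u+uu^\ast$. Then $\beta_{eP,u}$ is null-homotopic in a Grassmann space of $eMe$, contrary to Lemma \ref{homotopy}(b).
\end{proof}

\section{Proofs of the main results}

We begin with finite Grassmann spaces.

\begin{proof}[Proof of Theorem \ref{bloch}]
Let $\beta$ be a Bloch sphere in the closure of the range. By Proposition \ref{lifting}, it is homotopic to $\phi\circ\widetilde g$ for some $\widetilde g\colon\Sph^k\to\G$. By Lemma \ref{homotopy}(b), it is not null-homotopic. Thus $\phi$ is nonzero on $\pi_k$, and Proposition \ref{degree} shows that $\phi$ is an isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factors}]
(i) If both spaces are finite, then $\phi$ is an isometry by Theorem \ref{bloch}. Assume that both are infinite. Proposition \ref{essential}, applied to the composition of $\phi$ with the quotient map, gives
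\begin{equation}\label{ess}
\|\phi(P)-\phi(R)\|_e=\|P-R\|_e,\qquad P,R\in\G .
\end{equation}
So $\phi$ induces an isometry $\dot\G\to\dot\G'$ with dense range. This isometry is onto, since $\dot\G$ is complete.

Thus $\phi$ is a map between the bundles $\G\to\dot\G$ and $\G'\to\dot\G'$ which covers a homeomorphism of the bases. The homotopy groups of both total spaces vanish, by Lemma \ref{homotopy}(a). The exact homotopy sequences show that $\phi\colon\R(P)\to\R(\phi(P))$ is a weak homotopy equivalence for each $P$. By Lemma \ref{fredholm}(a), so is
\begin{equation}\label{weak}
\phi\colon\F(P)\longrightarrow\F(\phi(P)).
\end{equation}

We claim that $\|\phi(P)-\phi(R)\|=1$ whenever $h_{10}+h_{01}\neq0$. Suppose instead that $\phi(R)\in B(\phi(P))$. Then $R\in\F(P)$ by (\ref{ess}). The set $B(\phi(P))$ is a contractible subset of $\F(\phi(P))$, and (\ref{weak}) is injective on path components. Hence $R$ is joined to $P$ in $\F(P)$. By Lemma \ref{fredholm}(b), the pair is balanced and $h_{10}$ is finite and nonzero.

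Choose a Bloch sphere $\beta_{P,vh}$ as in Lemma \ref{spindle}. That lemma deforms it, inside $\F(P)$, to a map $\sigma_1$ with values in $B(P)\cup\{R\}$. Then $\phi\circ\sigma_1$ takes values in $B(\phi(P))$, so it is null-homotopic in $\F(\phi(P))$. By (\ref{weak}), the Bloch sphere is null-homotopic in $\F(P)$. This contradicts Lemma \ref{fredholm}(c), and proves the claim.

By the claim and Lemma \ref{distone}, $\phi$ preserves the distance of every balanced pair. Any other pair has $h_{10}+h_{01}\neq0$, so its distance is one and is preserved as well. Hence $\phi$ is an isometry.

In both cases the range of $\phi$ is complete and dense, so $\phi$ is surjective. Finally, \cite[Theorem 2.1]{Mo} states, for complex factors, that every surjective isometry between Grassmann spaces has the form $P\mapsto J(P)$ or $P\mapsto I-J(P)$ with a Jordan $\ast$-isomorphism $J$.

\medskip
(ii) By (G3), the $\rho$-diameter of $\G$ is at most $\pi/2$. The same then holds for the range of a nonexpansive map, and for its closure, because $\rho=\theta$ for nearby points. But $\G'$ contains points at $\rho$-distance at least $\pi$, by Lemma \ref{length}(a).

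\medskip
(iii) Choose mutually orthogonal infinite projections $e_r\in M$, $r\in\mathbb Q$, and put $P_t=\sum_{r<t}e_r$ for $t\in\mathbb R$. These projections belong to $\G$. By Lemma \ref{length}(a), $\rho(P_s,P_t)\ge\pi$ for $s\ne t$.

The set $\G'$ has the cardinality of the continuum, so there is a non-injective surjection $t\mapsto Q_t$ from $\mathbb R$ onto $\G'$. Fix $Q\in\G'$. By (G3), there are $\theta$-nonexpansive paths $\gamma_t\colon[0,\pi/2]\to\G'$ from $Q$ to $Q_t$. The open $\rho$-balls of radius $\pi/2$ around the points $P_t$ are disjoint. On the ball around $P_t$ define
$$
\phi(P)=\gamma_t\big(\pi/2-\rho(P,P_t)\big),
$$
and outside all the balls put $\phi(P)=Q$.

We check that $\theta(\phi(P),\phi(R))\le\rho(P,R)$. If $P$ and $R$ lie in the balls around $P_s$ and $P_t$, where $s\neq t$, then
$$
\theta(\phi(P),\phi(R))\le\pi-\rho(P,P_s)-\rho(R,P_t)\le\rho(P,R).
$$
In the remaining cases both values are given by the formula $\gamma_t(\max\{0,\pi/2-\rho(\cdot,P_t)\})$ for a single $t$, and the inequality is clear. Since $\rho(P,R)=\theta(P,R)$ when $\|P-R\|<1$, and no gap distance exceeds one, $\phi$ is nonexpansive. As $\phi(P_t)=Q_t$, it is surjective and not injective.
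\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
By Theorem \ref{factors}(i), $\phi$ is a surjective isometry of $P_n(H)$. Over both fields, such maps have the stated form by \cite[Theorem 1.1]{GS1} for finite $n$, and by \cite[Theorem 1.1]{GS2} for $n=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{calkin}]
Let $\chi$ be the given map, and apply Proposition \ref{essential} to $\psi(P)=\chi(\dot P)$, $P\in P_\infty(H)$. We obtain $\|\chi(\dot P)-\chi(\dot R)\|=\|\dot P-\dot R\|$. The range of $\chi$ is complete and dense, so $\chi$ is surjective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS}
H. Araki, M.-S. B. Smith, and L. Smith,
On the homotopical significance of the type of von Neumann algebra factors,
{\em Comm. Math. Phys.} {\bf 22} (1971), 71--88.

\bibitem{BG}
R.G. Bartle and L.M. Graves,
Mappings between function spaces,
{\em Trans. Amer. Math. Soc.} {\bf 72} (1952), 400--413.

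\bibitem{BJM}
F. Botelho, J. Jamison, and L. Moln\'ar,
Surjective isometries on Grassmann spaces,
{\em J. Funct. Anal.} {\bf 265} (2013), 2226--2238.

\bibitem{BS}
A. B\"ottcher and I.M. Spitkovsky,
A gentle guide to the basics of two projections theory,
{\em Linear Algebra Appl.} {\bf 432} (2010), 1412--1459.

\bibitem{Bre}
M. Breuer,
On the homotopy type of the group of regular elements of semifinite von Neumann algebras,
{\em Math. Ann.} {\bf 185} (1970), 61--74.

\bibitem{Br}
L.G. Brown,
The rectifiable metric on the set of closed subspaces of Hilbert space,
{\em Trans. Amer. Math. Soc.} {\bf 337} (1993), 279--289.

\bibitem{BW}
J. Br\"uning and W. Willgerodt,
Eine Verallgemeinerung eines Satzes von N. Kuiper,
{\em Math. Ann.} {\bf 220} (1976), 47--58.

\bibitem{CKOW}
B. Cascales, V. Kadets, J. Orihuela, and E.J. Wingler,
Plasticity of the unit ball of a strictly convex Banach space,
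{\em Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat.} {\bf 110} (2016), 723--727.

\bibitem{DGS}
D. DeTurck, H. Gluck, and P. Storm,
Lipschitz minimality of Hopf fibrations and Hopf vector fields,
{\em Algebr. Geom. Topol.} {\bf 13} (2013), 1369--1412.

\bibitem{FH}
H. Freudenthal and W. Hurewicz,
Dehnungen, Verk\"urzungen, Isometrien,
{\em Fund. Math.} {\bf 26} (1936), 120--122.

\bibitem{GS1}
G.P. Geh\'er and P. \v Semrl,
Isometries of Grassmann spaces,
{\em J. Funct. Anal.} {\bf 270} (2016), 1585--1601.

\bibitem{GS2}
G.P. Geh\'er and P. \v Semrl,
Isometries of Grassmann spaces, II,
{\em Adv. Math.} {\bf 332} (2018), 287--310.

\bibitem{Ku}
N.H. Kuiper,
The homotopy type of the unitary group of Hilbert space,
{\em Topology} {\bf 3} (1965), 19--30.

\bibitem{Mo}
M. Mori,
Isometries between projection lattices of von Neumann algebras,
{\em J. Funct. Anal.} {\bf 276} (2019), 3511--3528.

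\bibitem{MS}
M. Mori and P. \v Semrl,
Nonexpansive and noncontractive mappings on the set of quantum pure states,
arXiv:2305.05123.

\bibitem{NOP}
M. Nagisa, H. Osaka, and N.C. Phillips,
Ranks of algebras of continuous $C^\ast$-algebra valued functions,
{\em Canad. J. Math.} {\bf 53} (2001), 979--1030.

\bibitem{PR}
L. Plevnik and J. Rani,
Schatten isometries of Grassmann spaces,
arXiv:2611.19919.

\bibitem{PoR}
H. Porta and L. Recht,
Minimality of geodesics in Grassmann manifolds,
{\em Proc. Amer. Math. Soc.} {\bf 100} (1987), 464--466.

\bibitem{RQW}
Y. Ren, W. Qian, and W. Wu,
Isometries on projections of the Calkin algebra,
arXiv:2612.14506.

\bibitem{Sch}
H. Schr\"oder,
On the homotopy type of the regular group of a $W^\ast$-algebra,
{\em Math. Ann.} {\bf 267} (1984), 271--277.

\end{thebibliography}
\end{document}
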